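\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Alg}{\mathsf{Alg}}
\DeclareMathOperator{\CAlg}{\mathsf{CAlg}}
\DeclareMathOperator{\Map}{\mathsf{Map}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Sym}{\mathsf{Sym}}
\DeclareMathOperator*{\colim}{\mathsf{colim}}
\newcommand{\Art}{\mathsf{Art}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\Disk}{\mathsf{Disk}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\fgt}{\mathsf{fgt}_{\epsilon}}
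\newcommand{\kh}{\Bbbk[\![\hbar]\!]}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cO{\mathcal O}
\def\cP{\mathcal P}\def\cV{\mathcal V}\def\cW{\mathcal W}
\def\DD{\mathbb D}\def\EE{\mathbb E}\def\LL{\mathbb L}
\def\PP{\mathbb P}\def\RR{\mathbb R}
\def\sG{\mathsf G}\def\bP{\mathbf P}

\begin{document}

\title[Exactness of Principal Parts and Quantization]{Exactness of Principal Parts and Quantization of Betti Mapping Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Francis, Gwilliam, and Kaipa that factorization homology quantizes Betti mapping stacks with shifted Poisson target. The proof uses an exactness property of mixed principal parts and requires no computation on the mapping stack.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We give a short proof of the main theorem of Francis, Gwilliam, and Kaipa~\cite{FGK}, which deforms the functions on a Betti mapping stack $X^M$ along a shifted Poisson structure on $X$. We first describe the objects in the statement.

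Let $X$ be a derived Artin stack, locally of finite presentation over a field $\Bbbk$ of characteristic~$0$. Its \emph{mixed principal parts} $\cP_X$, introduced in~\cite{CPTVV}, form a presheaf of graded mixed algebras on the de Rham stack $X_{\DR}$. Applying the realization $|-|$ and taking global sections returns $\Gamma(X,\cO_X)$. An $n$-shifted Poisson structure $\pi$ with $n\geq 1$ deforms $\cP_X$ to an $\EE_{n+1}$-algebra $\cP_X^\pi$. Pulling back along the evaluation maps $\ev_x\colon X^M\to X$ gives two local systems on the manifold $M$:
\[
\cA_X\colon x\mapsto \ev_x^{-1}\cP_X~,\qquad \cA_X^\pi\colon x\mapsto \ev_x^{-1}\cP_X^\pi~.
\]
The problem is to identify the classical limit of the factorization homology of $\cA_X^\pi$. Our solution comes from one observation, Proposition~\ref{exact}:
\begin{quote}
mixed principal parts turn finite limits of stacks into finite colimits of algebras.
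\end{quote}
This only has to be checked on a point and on a fiber product. Since $X^M$ is a finite limit of copies of $X$, it follows that $\cP_{X^M}$ is the colimit of $\cA_X$. We deduce the following, which is \cite[Theorem 1.6]{FGK} in the stronger form of \cite[Corollary 7.8]{FGK}.

\begin{theorem}\label{main}
Let $X$ be as above, and let $\pi$ be an $n$-shifted Poisson structure on $X$, with $n\geq1$. Let $M$ be a smooth manifold of dimension $d\leq n+1$ which is homotopy equivalent to a finite CW complex, and choose a framing of $M\times\RR^{n+1-d}$. Then
\[
Z^\hbar_\pi(M):=\Gamma\Bigl(X^M_{\DR},\Bigl|\int_M\cA_X^\pi\Bigr|\Bigr)
\]
is an $\hbar$-complete $\EE_{n+1-d}$-algebra over $\kh$, and there is an equivalence of $\EE_{n+1-d}$-algebras
\[
Z^\hbar_\pi(M)\otimes_{\kh}\Bbbk\simeq\Gamma(X^M,\cO_{X^M})~.
\]
Moreover, $Z^\hbar_\pi(M)$ is the algebra of global sections of a sheaf that deforms $\cO_{X^M}$ on the formally \'etale site of $X^M$.
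\end{theorem}

This is the sense in which $Z^\hbar_\pi(M)$ is a quantization in \cite[Corollary 7.8]{FGK}. Its compatibility with the Poisson structure on $X^M$ constructed by Tomi\'c~\cite{Tom} is a separate conjecture \cite[Conjecture 7.7]{FGK}, which we do not address.

\begin{remark}
The proof in \cite{FGK} first assembles a comparison map $\cA_X\to\cP_{X^M}$ from local systems of diagrams of stacks (\S4.1 there). It then computes the derivations and the absolute and relative cotangent complexes of a mapping stack (\S4.2), and passes through colimits in undercategories of modules (\S4.3). None of these steps is needed here. The comparison map is the canonical one attached to a functor and a limit, and the only computation concerns a single pullback square. In addition, one lemma about weights replaces the separate treatments of realization and of global sections in \cite[Lemmas 3.17--3.19]{FGK}.

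We use no result of \cite{FGK}. Beyond standard higher algebra and derived geometry, our inputs are two facts from \cite{CPTVV}, stated as Theorem~\ref{input}, and the two theorems needed to define $\cP_X^\pi$. The original proof uses all four as well.
~\hfill$\Diamond$\end{remark}

\begin{remark}
The construction of $Z^\hbar_\pi(M)$, and the plan of identifying its classical limit through $\cP_{X^M}\simeq\int_M\cA_X$, are due to \cite{FGK}. The fiber product case of Proposition~\ref{exact} is a variant of the K\"unneth formula in \cite[\S8.1]{FGK}. That formula is also proved with symmetric algebras, but it is applied there only to classifying stacks of algebraic groups. Our contribution is to notice that such a formula, placed in the category of stacks under $X^M$, replaces the whole analysis of the mapping stack. Passing from fiber products to finite homotopy types in this way is familiar from the work of Ben-Zvi, Francis, and Nadler on quasi-coherent sheaves~\cite{BZFN}.
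~\hfill$\Diamond$\end{remark}

\subsection{Overview of the paper}
\begin{itemize}
\item {\bf Section~\ref{sec.formal}} states what we need about principal parts.
\item {\bf Section~\ref{sec.def}} recalls $\cP_X^\pi$ and proves the lemma on classical limits.
\item {\bf Section~\ref{sec.exact}} proves the exactness property.
\item {\bf Section~\ref{sec.fh}} recalls factorization homology with local coefficients.
\item {\bf Section~\ref{sec.main}} proves Theorem~\ref{main}.
\end{itemize}

\subsection{Conventions}
\begin{itemize}
\item Categories are $\infty$-categories, and all operations are derived.
\item $\Aff$ consists of the spectra of connective $\Bbbk$-algebras almost of finite presentation. Stacks are \'etale sheaves of spaces on $\Aff$.
\item $\Art$ is the category of derived Artin stacks locally of finite presentation over $\Bbbk$. It is closed under finite limits of stacks.
\item $X^M=\Map(\Pi_\infty M,X)$ is the limit of the constant diagram $\Pi_\infty M\to\Art$ at $X$. As $M$ has the homotopy type of a finite complex, limits and colimits over $\Pi_\infty M$ are finite ones. In particular $X^M\in\Art$.
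\item A $\kh$-module $Z$ is \emph{$\hbar$-complete} if the tower $\cdots\xrightarrow{\hbar}Z\xrightarrow{\hbar}Z$ has limit zero.
\end{itemize}

\section{Formal Localization}\label{sec.formal}

This section fixes notation and quotes two results of \cite{CPTVV}.

\subsection{Graded Mixed Complexes}
A graded mixed complex $E$ is a family of complexes $E_p$, indexed by weights $p\in\mathbb Z$, with a square-zero chain operator $\epsilon$ of weight $1$ and degree $1$. Limits and colimits are computed weight by weight. We write $E(j)$ for $E$ with its weights raised by $j$. The functor $\fgt$ that forgets $\epsilon$ is symmetric monoidal, conservative, and colimit-preserving. It therefore preserves and detects colimits of commutative algebras. The \emph{realization} is
\[
|E|=\prod_{p\geq0}E_p
\]
with the total differential. It is right adjoint to the inclusion of weight $0$ \cite[\S1.5]{CPTVV}. It preserves limits, and multiplication of series makes it lax symmetric monoidal.

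\subsection{Principal Parts}
For $\Spec R\in\Aff$, let $R_{\red}$ be the reduction of $\pi_0R$, and let $\DD(R)$ be the graded mixed de Rham algebra of $R_{\red}$ over $R$. For a stack $F$, put $\DD(F)=\lim_{\Spec R\to F}\DD(R)$. These algebras have nonnegative weights.

The de Rham stack of $Y$ is given by $Y_{\DR}(R)=Y(R_{\red})$. We consider two presheaves of graded mixed commutative algebras on $\Aff_{/Y_{\DR}}$. Their values at a point $t\colon\Spec R\to Y_{\DR}$ are
\[
\cD_Y(t)=\DD(R)~,\qquad \cP_Y(t)=\DD(\Spec R\times_{Y_{\DR}}Y)~.
\]
Let $\cV_Y$ be the category of $\cD_Y$-modules in presheaves of graded mixed complexes. It is presentably symmetric monoidal, with limits, colimits, and tensor products computed pointwise. Projection to $\Spec R$ makes $\cP_Y$ an object of $\CAlg(\cV_Y)$. Restricting presheaves along a map $g\colon T\to Y$ gives a symmetric monoidal functor $g^{-1}\colon\cV_Y\to\cV_T$. For $E\in\cV_Y$, put
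\[
\sG_Y(E):=\Gamma(Y_{\DR},|E|)=\lim_t|E(t)|~.
\]
The functor $\sG_Y$ is lax symmetric monoidal and preserves limits.

\begin{theorem}[\cite{CPTVV}]\label{input}
Let $Y\in\Art$.
\begin{enumerate}
\item There is an equivalence of commutative algebras $\sG_Y(\cP_Y)\simeq\Gamma(Y,\cO_Y)$, natural in $Y$.
\item Fix $R$ and put $S=\Spec R_{\red}$. For a point $t\colon\Spec R\to Y_{\DR}$, that is, a map $S\to Y$, there is an equivalence of graded commutative algebras
\[
\fgt\cP_Y(t)\simeq\Sym_{R_{\red}}\bigl(\LL_{S/(\Spec R\times Y)}[-1](1)\bigr)~,
\]
natural in $Y\in\Art_{S/}$.
\end{enumerate}
\end{theorem}

Part (1) follows by taking limits from the equivalence $|\DD(R)|\simeq R$ of \cite[Lemma 2.2.4]{CPTVV}. Part (2) is \cite[Propositions 2.1.8 and 2.2.7]{CPTVV}, where the cotangent complex is taken relative to $\Spec R\times_{Y_{\DR}}Y$. This makes no difference. The map from that stack to $\Spec R\times Y$ is a base change of the diagonal of $Y_{\DR}$, and so is formally \'etale.

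\section{Deformation Quantization}\label{sec.def}

In this section we recall how a Poisson structure deforms principal parts. We then show that $\sG_Y$ commutes with setting $\hbar=0$.

Give $\hbar$ weight $2$ and degree $0$, so that $|\Bbbk[\hbar]|=\kh$. Let $\cV_Y^\hbar$ be the category of modules over $\cD_Y[\hbar]=\cD_Y\otimes\Bbbk[\hbar]$. The reduction functor
\[
\cV_Y^\hbar\longrightarrow\cV_Y~,\qquad Q\mapsto Q/\hbar:=Q\otimes_{\Bbbk[\hbar]}\Bbbk~,
\]
is symmetric monoidal, preserves colimits, and commutes with the functors $g^{-1}$.

\begin{definition}
An \emph{$\EE_m$-deformation of $\cP_Y$} is an $\EE_m$-algebra $Q$ in $\cV_Y^\hbar$, concentrated in nonnegative weights, with an equivalence of $\EE_m$-algebras $Q/\hbar\simeq\cP_Y$.
\end{definition}

\subsection{Deformations from Poisson Structures}
The deformation $\cP_X^\pi$ is defined using two theorems.
\begin{itemize}
\item An $n$-shifted Poisson structure on $X$ is the same as a lift of $\cP_X\in\CAlg(\cV_X)$ to a $\PP_{n+1}$-algebra whose bracket has weight $-2$ \cite[Proposition 3.8]{Tom}.
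\item For $n\geq1$, the operad of rational chains on $\EE_{n+1}$ is equivalent to its homology $\PP_{n+1}$. This formality theorem goes back to Tamarkin and Kontsevich; see \cite{Fr,FW} for the rational, unital version.
\end{itemize}
Fix a formality equivalence that induces the identity on homology. It is compatible with the maps from both operads to the commutative operad, since these maps are the truncations to $H_0$.

The relations of $\PP_{n+1}$ are homogeneous in the bracket. Multiplying the bracket of $\pi$ by $\hbar$ therefore makes $\cP_X[\hbar]$ a $\PP_{n+1}$-algebra in $\cV_X^\hbar$, with bracket of weight $0$. Its reduction is the commutative algebra $\cP_X$. Formality turns it into an $\EE_{n+1}$-deformation of $\cP_X$. This is $\cP_X^\pi$, which is written $\cP_X^\pi[\![\hbar]\!]$ in \cite{FGK}.

\subsection{Classical Limits}

\begin{lemma}\label{limit}
Let $Q$ be an $\EE_m$-algebra in $\cV_Y^\hbar$ with nonnegative weights. Then $\sG_Y(Q)$ is an $\hbar$-complete $\EE_m$-algebra over $\kh$, and the natural map of $\EE_m$-algebras
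\[
\sG_Y(Q)\otimes_{\kh}\Bbbk\longrightarrow\sG_Y(Q/\hbar)
\]
is an equivalence.
\end{lemma}

\begin{proof}
The lax monoidal structure provides the algebra structures. It also provides a transformation
\[
\mu_N\colon\sG_Y(Q)\otimes_{\kh}|N|\longrightarrow\sG_Y(Q\otimes_{\Bbbk[\hbar]}N)
\]
between exact functors of a graded mixed $\Bbbk[\hbar]$-module $N$. The map in the statement is $\mu_\Bbbk$.

Take $N=\hbar^j\Bbbk[\hbar]$ with $j\geq0$. Then $|N|$ is free of rank one, and $\mu_N$ is a map $\sG_Y(Q)\to\sG_Y(Q(2j))$. It is the limit over $t$ of the inclusions
\[
\prod_{p\geq0}Q(t)_p\longrightarrow\prod_{p\geq-2j}Q(t)_p~,
\]
which are equivalences because $Q$ has no negative weights. As $\Bbbk$ is the cofiber of $\hbar\Bbbk[\hbar]\to\Bbbk[\hbar]$, the map $\mu_\Bbbk$ is an equivalence too.

The same maps identify the tower of multiplications by $\hbar$ on $\sG_Y(Q)$ with $\sG_Y$ of the tower $\cdots\to Q(4)\to Q(2)\to Q$. This last tower is eventually zero in each weight. Since $\sG_Y$ preserves limits, $\sG_Y(Q)$ is $\hbar$-complete.
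\end{proof}

\begin{remark}
The cofiber sequence for $\hbar$ is also used in \cite[Lemmas 3.18 and 3.19]{FGK}. The proofs there identify the underlying module of $Q$ with $\cP_Y[\hbar]$, which Lemma~\ref{limit} does not require. This matters for the application, since the computation for $S^3$ in \cite[\S8.7]{FGK} shows that the identification can fail after taking factorization homology.
~\hfill$\Diamond$\end{remark}

\section{Principal Parts and Finite Limits}\label{sec.exact}

This section contains all of the geometry in the proof. Fix a stack $T$, and consider the category $\Art_{T/}$ of maps $g\colon T\to Y$ with $Y\in\Art$. Its finite limits are computed on the targets. The formula
\[
(g^{-1}\cP_Y)(t)=\DD(\Spec R\times_{Y_{\DR}}Y)~,\qquad t\colon\Spec R\to T_{\DR}~,
\]
is functorial in $g$ and $t$ together, so it defines a functor
\[
\bP_T\colon(\Art_{T/})^{\op}\longrightarrow\CAlg(\cV_T)~,\qquad (g\colon T\to Y)\mapsto g^{-1}\cP_Y~.
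\]

\begin{prop}\label{exact}
The functor $\bP_T$ takes finite limits in $\Art_{T/}$ to colimits.
\end{prop}

\begin{proof}
By \cite[Corollary 4.4.2.5]{HTT}, it suffices to treat the terminal object and pullbacks. For $Y=\Spec\Bbbk$ the formula gives $\cD_T$, which is the initial object of $\CAlg(\cV_T)$.

Let $(Y_i)$ be a pullback square in $\Art_{T/}$. Whether its image is a pushout can be tested at each point $t\colon\Spec R\to T_{\DR}$. We may forget the $\DD(R)$-algebra structure, because pushouts in an undercategory are computed in the ambient category. We may also forget $\epsilon$. Put $S=\Spec R_{\red}$. By Theorem~\ref{input}(2), we are left with the square
\[
\Sym_{R_{\red}}\bigl(\LL_{S/(\Spec R\times Y_i)}[-1](1)\bigr)~.
\]
The stacks $\Spec R\times Y_i$ form a pullback square. By base change \cite[\S1.4.1]{TV}, their cotangent complexes restrict on $S$ to a pushout square of $R_{\red}$-modules. Taking the cofibers of the maps to $\LL_S$ shows that the complexes $\LL_{S/(\Spec R\times Y_i)}$ also form a pushout square. Finally, $\Sym_{R_{\red}}$ is a left adjoint and so preserves pushouts.
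\end{proof}

Now take $T=X^M$. Its identity map corresponds to a map of spaces $\ev\colon\Pi_\infty M\to\Map(T,X)$. An algebra $B$ in $\cV_X$ or $\cV_X^\hbar$ thus gives a local system of algebras $\ev^{-1}B\colon x\mapsto\ev_x^{-1}B$ on $M$. By definition, $\cA_X=\ev^{-1}\cP_X$ and $\cA_X^\pi=\ev^{-1}\cP_X^\pi$.

\begin{cor}\label{colimit}
In $\CAlg(\cV_{X^M})$ we have $\colim_{\Pi_\infty M}\cA_X\simeq\cP_{X^M}$.
\end{cor}

\begin{proof}
The finite diagram $x\mapsto\ev_x$ in $\Art_{T/}$ has limit $\mathsf{id}_T$, by the definition of $T=X^M$. The functor $\bP_T$ sends this diagram to $\cA_X$ and sends $\mathsf{id}_T$ to $\cP_T$.
\end{proof}

\section{Factorization Homology}\label{sec.fh}

In this section we recall the meaning of $\int_M$ in Theorem~\ref{main}, and its value on commutative coefficients. Put $m=n+1-d$ and fix a framing of $M\times\RR^m$. Let $\cV$ be a symmetric monoidal category with sifted colimits, preserved by the tensor product in each variable.

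A $\Disk_M$-algebra is the same as a family, parametrized by $x\in\Pi_\infty M$, of algebras over the operads of little disks in the tangent spaces $T_xM$ \cite[\S5.4.5]{HA}. The framing identifies $T_xM\oplus\RR^m$ with $\RR^{n+1}$, continuously in $x$. Restriction along products of little disks therefore turns a local system $A\colon\Pi_\infty M\to\Alg_{\EE_{n+1}}(\cV)$ into a $\Disk_M$-algebra in $\Alg_{\EE_m}(\cV)$, which we again call $A$. Its factorization homology is
\[
\int_MA:=\colim_{U\in\Disk_{/M}}A(U)\ \in\ \Alg_{\EE_m}(\cV)~.
\]
Here $\Disk_{/M}$ is the category of finite disjoint unions of open $d$-disks embedded in $M$. Its full subcategory of single disks is equivalent to $\Pi_\infty M$. If $U$ has components centered at $x_1,\dots,x_k$, then $A(U)\simeq\bigotimes_iA(x_i)$.

The category $\Disk_{/M}$ is sifted \cite[\S5.5.2]{HA}, so the colimit is computed in $\cV$ \cite[\S3.2.3]{HA}. Restriction along maps of operads commutes with symmetric monoidal functors. Hence, for any symmetric monoidal functor $F$ that preserves sifted colimits,
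\begin{equation}\label{natural}
F\Bigl(\int_MA\Bigr)\simeq\int_MF(A)\qquad\text{as $\EE_m$-algebras.}
\end{equation}

The next lemma is standard on underlying objects: see \cite[Theorem 5.5.3.8]{HA}, and \cite{AF,GTZ} for constant coefficients. We repeat the argument, which also appears in \cite[Lemma 5.2]{FGK}, to keep track of the $\EE_m$-structure.

\begin{lemma}\label{comm}
Let $\cV$ be presentably symmetric monoidal, and let $A\colon\Pi_\infty M\to\CAlg(\cV)$ be a local system. Then $\int_MA$ is equivalent, as an $\EE_m$-algebra, to the colimit of $A$ in $\CAlg(\cV)$.
\end{lemma}

\begin{proof}
The tensor product of $\cW=\CAlg(\cV)$ is the coproduct. Consequently the forgetful functors $\CAlg(\cW)\to\Alg_{\EE_k}(\cW)\to\cW$ are equivalences for all $k\geq0$ \cite[Proposition 2.4.3.9]{HA}. So $A$ lifts to a local system of commutative algebras in $\cW$. Applying \eqref{natural} to the forgetful functor $\cW\to\cV$, we may compute $\int_MA$ in $\cW$, where an $\EE_m$-structure is no additional data.

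In $\cW$, the object $A(U)$ is the coproduct of the values of $A$ on the components of $U$. The category of single disks over $U$ is $\Pi_\infty U\simeq\pi_0U$. Thus $U\mapsto A(U)$ is left Kan extended from single disks, and its colimit is $\colim_{\Pi_\infty M}A$.
\end{proof}

\section{Quantizing Mapping Stacks}\label{sec.main}

We now combine the previous three sections. The argument applies to any deformation of $\cP_X$, and Theorem~\ref{main} is the case $B=\cP_X^\pi$ of the following.

The \emph{formally \'etale site} of $T\in\Art$ consists of the maps $u\colon Y\to T$ in $\Art$ with $\LL_{Y/T}\simeq0$. Its covers are the jointly surjective families. The functor $Y\mapsto\Gamma(Y,\cO_Y)$ is a sheaf on it.

\begin{theorem}\label{general}
Let $X\in\Art$, and let $B$ be an $\EE_{n+1}$-deformation of $\cP_X$. Let $M$ be a smooth $d$-manifold homotopy equivalent to a finite CW complex, with $m=n+1-d\geq0$ and a framing of $M\times\RR^m$. Put $T=X^M$ and $Q=\int_M\ev^{-1}B$.
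\begin{enumerate}
\item $Q$ is an $\EE_m$-deformation of $\cP_T$.
\item $\sG_T(Q)$ is an $\hbar$-complete $\EE_m$-algebra over $\kh$, and
\[
\sG_T(Q)\otimes_{\kh}\Bbbk\simeq\Gamma(T,\cO_T)
\]
as $\EE_m$-algebras.
\item The assignment $\cO^\hbar\colon(u\colon Y\to T)\mapsto\sG_Y(u^{-1}Q)$ is a sheaf of $\hbar$-complete $\EE_m$-algebras on the formally \'etale site of $T$, whose reduction modulo $\hbar$ is the structure sheaf.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The object $Q$ is a colimit of tensor products, over $\cD_T[\hbar]$, of objects with nonnegative weights. So it has nonnegative weights. By \eqref{natural}, Lemma~\ref{comm}, and Corollary~\ref{colimit}, in that order, there are equivalences of $\EE_m$-algebras
\[
Q/\hbar\ \simeq\ \int_M\cA_X\ \simeq\ \colim_{\Pi_\infty M}\cA_X\ \simeq\ \cP_T~.
\]

(2) By (1) and Lemma~\ref{limit}, $\sG_T(Q)$ is $\hbar$-complete with reduction $\sG_T(\cP_T)$. This is $\Gamma(T,\cO_T)$ by Theorem~\ref{input}(1).

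(3) Since $\LL_{Y/T}\simeq0$, Theorem~\ref{input}(2) shows that the natural map $u^{-1}\cP_T\to\cP_Y$ is an equivalence. Thus $u^{-1}Q$ is a deformation of $\cP_Y$. As in (2), $\cO^\hbar(Y)$ is $\hbar$-complete with reduction $\Gamma(Y,\cO_Y)$, naturally in $Y$.

Given a cover, let $K$ be the fiber of the descent map for $\cO^\hbar$. Complete modules are closed under limits, so $K$ is complete. Reduction is the cofiber of $\hbar$, so it commutes with limits. Descent for $\cO$ therefore shows that $\hbar$ acts invertibly on $K$. A complete module on which $\hbar$ acts invertibly is zero, so $\cO^\hbar$ is a sheaf.
\end{proof}

\begin{remark}
The deformation is linear over $H=\Gamma(T_{\DR},\cO)$, as in \cite{FGK}. Indeed, $\sG_T(Q)$ is an algebra over $\sG_T(\cD_T[\hbar])\simeq H[\![\hbar]\!]$, and the maps in (2) are linear over this ring. Since $H[\![\hbar]\!]\otimes_{\kh}\Bbbk\simeq H$, part (2) can also be written as $\sG_T(Q)\otimes_{H[\![\hbar]\!]}H\simeq\Gamma(T,\cO_T)$.
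~\hfill$\Diamond$\end{remark}

\end{document}
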